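# A short proof of the Zamolodchikov recursion for the five-dimensional SU(2) Nekrasov function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of Yanagida's recursion for the K-theoretic pure SU(2) Nekrasov partition function. We give each row of the two Young diagrams its own variable. The spurious poles then become simple and cancel in pairs, and the residue at a true pole is found by shifting the summation index.

## 1. Introduction

Let $q,t\in\mathbb C^*$ be generic, in the sense that $q^it^j\ne1$ for all integers $(i,j)\neq(0,0)$. For partitions $\lambda,\mu$, with conjugates $\lambda',\mu'$, put

$$N_{\lambda\mu}(Q)=\prod_{(i,j)\in\mu}\bigl(1-Qq^{\lambda_i-j}t^{\mu'_j-i+1}\bigr)\prod_{(i,j)\in\lambda}\bigl(1-Qq^{-\mu_i+j-1}t^{-\lambda'_j+i}\bigr).$$

The Nekrasov function is $\sum_{n\ge0}(\Lambda^4t/q)^nZ_n(Q)$, where

$$Z_n(Q)=\sum_{|\lambda|+|\mu|=n}Z_{\lambda\mu}(Q),\qquad Z_{\lambda\mu}(Q)=\frac1{N_{\lambda\lambda}(1)N_{\mu\mu}(1)N_{\lambda\mu}(Q)N_{\mu\lambda}(Q^{-1})}.$$

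For integers $r,s$ with $rs\ge1$, put

$$G(r,s)=-\operatorname{sgn}(r)\,q^rt^{-s}\prod_{\substack{-|r|\le i<|r|,\ -|s|\le j<|s|\\ (i,j)\ne(0,0)}}\frac1{1-q^it^{-j}}.$$

**Theorem** (Yanagida [Y1, Theorem 4.1]). *Every $Z_n$ is regular at the points $q^rt^s$ with $rs\ge1$, and*

$$Z_n(Q)=\delta_{n,0}+\sum_{\substack{r,s\in\mathbb Z\\ 1\le rs\le n}}\frac{G(r,s)\,Z_{n-rs}(q^rt^s)}{Q-q^rt^{-s}}.$$

Since $q,t$ may be taken algebraically independent, this is also an identity in $\mathbb Q(q,t,Q)$. The difficulty is that the summands $Z_{\lambda\mu}$ have multiple poles, as well as poles at points that do not appear in the formula.

### Previous work

Recursions of this type go back to Zamolodchikov [Z], and Poghossian [P] carried them over to Nekrasov functions. Yanagida [Y2] proved the matching recursion for the deformed Virasoro algebra. Together with the Theorem, it gives the five-dimensional pure SU(2) AGT relation. I know of two direct methods of proof for Nekrasov functions.

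1. **Contour integrals.** Fateev–Litvinov [FL] and Hadasz–Jaskólski–Suchanek [HJS] used this method in four dimensions, and [Y1] used it in five. One identifies $Z_n$ with an $n$-fold contour integral and follows the pinching of the contours through the successive integrations. The identification is already technical, because the integrand has additional poles whose residues must cancel. Felder and Müller-Lennert [FM] give a full proof of it.

2. **Families of diagrams.** Sysoeva and Bykov [SB] treat four-dimensional SU(N) theories, including matter. They group tuples of Young diagrams into families attached to bifiltrations, construct dual families, and compare the sum over each family with the sum over its dual.

### What is new

The Theorem is known, and the contribution here is a simpler proof. We realise $Z_n$ as a specialisation of a finite sum $F_n$ over compositions of $n$, with one variable per row. This replaces both hard steps of the earlier proofs.

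* A single exchange of two row lengths (Lemma 3) removes all spurious and all multiple poles. It replaces the pinching analysis and the summation over families.
* On a suitable locus the residue formula for $F_n$ holds term by term (Step 2). No integral representation or dual family is needed.

The proof uses only finite sums and simple poles, and it relies on no result from the literature.

Several ingredients are borrowed. Lemma 1 is the standard character formula [NY, Theorem 2.11], reproved here for completeness. Writing Nekrasov sums in row variables is familiar from their relation to vortex sums [AHKS]. Pairwise cancellation of residues is a standard device for multiple hypergeometric sums of type A, such as those in [KN, HLNR]. The removal of an $r\times s$ rectangle appears in the earlier proofs, and the picture of two diagrams with shifted corners is in [SB].

## 2. Notation

Put

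$$a=q^{-1},\qquad b=t,\qquad P=(1-a)(1-b),\qquad [k]=1+a+\dots+a^{k-1}.$$

We encode products by formal finite sums $A=\sum_m n_m\,m$. Here $n_m\in\mathbb Z$, and $m$ runs over Laurent monomials in $a$, $b$ and any variables in use. Set

$$\overline A=\sum_m n_m\,m^{-1},\qquad E(A)=\prod_m(1-m)^{-n_m}.$$

By genericity, $E(A)$ is a well-defined rational function whenever $n_1\le0$. We have $E(A+B)=E(A)E(B)$. Substituting monomials for variables commutes with $E$, provided that no denominator factor becomes identically zero.

Define

$$T(K;U,V)=(U-PK)\overline K+ab\,K\overline V.$$

Expanding and using $ab\overline P=P$ gives

$$T(R+K;U,V)=T(R;U,V)+T(K;\,U-PR,\,V-PR).\tag{1}$$

For a partition $\lambda$, let $B_\lambda=\sum_{i\ge1}b^{i-1}[\lambda_i]$.

**Lemma 1.** $Z_{\lambda\mu}(u_1/u_2)=E\bigl(T(u_1B_\mu+u_2B_\lambda;\ u_1+u_2,\ u_1+u_2)\bigr)$.

*Proof.* By definition, $1/N_{\lambda\mu}(Q)=E(QC_{\lambda\mu})$, where

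$$C_{\lambda\mu}=\sum_{(i,j)\in\mu}a^{j-\lambda_i}b^{\mu'_j-i+1}+\sum_{(i,j)\in\lambda}a^{\mu_i-j+1}b^{i-\lambda'_j}.$$

We claim that

$$C_{\lambda\mu}=\overline{B_\lambda}+B_\mu\bigl(ab-P\overline{B_\lambda}\bigr).\tag{2}$$

Both sides are unchanged if we exchange $\lambda,\mu$ and apply $A\mapsto ab\overline A$. This operation sends $b$-degree $d$ to $1-d$, so it suffices to compare the coefficients of $b^d$ for $d\ge1$.

As a series in $b^{-1}$, we have $ab-P\overline{B_\lambda}=(b-1)\sum_{i\ge1}a^{1-\lambda_i}b^{1-i}$. The coefficient of $b^d$ on the right of (2) is therefore

$$\sum_{i\ge1}a^{1-\lambda_i}\bigl([\mu_{i+d-1}]-[\mu_{i+d}]\bigr).$$

The coefficient on the left is the same, because $\mu'_j-i+1=d$ means $\mu_{i+d}<j\le\mu_{i+d-1}$. This proves (2).

By (2), the argument of $E$ in the lemma equals $C_{\lambda\lambda}+C_{\mu\mu}+QC_{\lambda\mu}+Q^{-1}C_{\mu\lambda}$, with $Q=u_1/u_2$. ∎

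## 3. One variable for each row

Take variables $x=(x_1,\dots,x_L)$, $y=(y_1,y_2)$ and $v=(v_1,v_2)$. For $k\in\mathbb Z_{\ge0}^L$, put $|k|=\sum_j k_j$ and

$$K_k=\sum_jx_j[k_j],\qquad U=(1-b)\sum_jx_j+y_1+y_2,\qquad V=v_1+v_2.$$

Define

$$T_k=T(K_k;U,V),\qquad f_k=E(T_k),\qquad F_n(x,y,v)=\sum_{|k|=n}f_k.$$

The function $F_n$ is symmetric in $x$ and symmetric in $y$. It is also unchanged when all variables are multiplied by a common scalar.

Since $U-PK_k=(1-b)\sum_ix_ia^{k_i}+y_1+y_2$, we have

$$f_k=\prod_z\left(\frac1{g(z)}\prod_{i=1}^L\frac{1-bx_ia^{k_i}/z}{1-x_ia^{k_i}/z}\right),\qquad g(z)=\prod_{\alpha=1}^2\Bigl(1-\frac{y_\alpha}z\Bigr)\Bigl(1-\frac{abz}{v_\alpha}\Bigr).\tag{3}$$

Here $z$ runs over the *boxes* $x_ja^e$, with $1\le j\le L$ and $0\le e<k_j$.

For a box $z$ in row $j$, the denominator factor $1-x_ia^{k_i}/z$ is a nonzero constant if $i=j$. If $i\ne j$, we call it a *mixed factor*. It can vanish only where $x_i/x_j$ is a power of $a$.

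Taking $z=x_{i+1}a^{k_i}$ in (3) shows that

$$\text{the numerator of (3) vanishes if }x_{i+1}=bx_i\text{ and }k_i<k_{i+1}.\tag{4}$$

For $L=L_1+L_2$, let $\xi(u_1,u_2)$ denote the point

$$x=(u_1,u_1b,\dots,u_1b^{L_1-1};\ u_2,u_2b,\dots,u_2b^{L_2-1}),\qquad y=(u_1b^{L_1},u_2b^{L_2}),\qquad v=(u_1,u_2).$$

**Lemma 2.** *If $L_1,L_2\ge n$, then $F_n(\xi(u_1,u_2))=Z_n(u_1/u_2)$ as rational functions of $u_1/u_2$.*

*Proof.* After the substitution, the monomial in each mixed factor and in each factor of $g(z)$ involves either $u_1/u_2$ or a nonzero power of $b$. So no denominator factor vanishes identically.

By (4), only those $k$ that are weakly decreasing on both blocks contribute. Since $L_1,L_2\ge n$, these are exactly the pairs of partitions $k=(\mu;\lambda)$ of total size $n$. For such $k$ we have $K_k=u_1B_\mu+u_2B_\lambda$ and $U=V=u_1+u_2$. Now apply Lemma 1. ∎

**Lemma 3.** *Let $D_n=\prod_{j=1}^L\prod_{e=0}^{n-1}g(x_ja^e)$. Then $D_nF_n$ is a Laurent polynomial in $x,y,v$.*

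*Proof.* Each $D_nf_k$ with $|k|=n$ is a Laurent polynomial divided by mixed factors. Each mixed factor has the form $1-w^{\pm1}$, where

$$w=\frac{x_i}{a^cx_j},\qquad i\ne j,\quad c\ge0.$$

By unique factorisation, it suffices to show that $F_n$ has no pole along such a hypersurface $w=1$.

From (3), the only denominator factors of $f_k$ that vanish on this hypersurface are the following.

* The factor $1-w$ occurs, once, when $k_i<k_j-c$. It comes from the box $x_ja^{k_i+c}$.
* The factor $1-w^{-1}$ occurs, once, when $0\le k_j-c<k_i$. It comes from the box $x_ia^{k_j-c}$.

Exchange the two numbers $k_i$ and $k_j-c$. That is, put $k_i^*=k_j-c$ and $k_j^*=k_i+c$, and leave the other entries unchanged. The map $k\mapsto k^*$ preserves $|k|$ and is a bijection from the first case to the second.

On $w=1$, rows $i$ and $j$ contribute

$$x_j\bigl([c]+a^c[k_i]+a^c[k_j-c]\bigr)$$

to $K_k$, and the exchange does not alter this. Hence $T_k=T_{k^*}$ on $w=1$.

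For $k$ in the first case, write $T_k=w+A$ and $T_{k^*}=w^{-1}+A^*$. Then $E(A)$ and $E(A^*)$ have no pole along $w=1$, and they agree there. Therefore

$$f_k+f_{k^*}=\frac{E(A)-wE(A^*)}{1-w}$$

has no pole along $w=1$. ∎

## 4. Proof of the Theorem

Since $Z_0=1$, let $n\ge1$. Exchanging $\lambda$ and $\mu$ gives $Z_n(Q)=Z_n(Q^{-1})$. Every $Z_{\lambda\mu}(Q)$ is $O(Q^{-n})$ at infinity, so $Z_n$ vanishes at both $\infty$ and $0$. Its poles lie among the points $Q_0=q^rt^{-s}$ with $r,s\in\mathbb Z$. By the symmetry, it is enough to study those with $s\ge0$.

Fix such $r,s$, and choose

$$L_1=n+s,\qquad L_2=n,\qquad \xi_r=\xi(1,a^rb^s).$$

Explicitly, $\xi_r$ is the point

$$\begin{gathered}x=(1,b,\dots,b^{s-1};\ \ b^s,\dots,b^{n+s-1};\ \ a^rb^s,\dots,a^rb^{n+s-1}),\\ y=(b^{n+s},a^rb^{n+s}),\qquad v=(1,a^rb^s).\end{gathered}\tag{5}$$

The line $Q\mapsto\xi(Q/Q_0,a^rb^s)$ passes through $\xi_r$ at $Q=Q_0$. By Lemma 2, $F_d$ restricts to $Z_d(Q)$ on this line for every $d\le n$.

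### Step 1. The poles

We find the factors of $D_n$ that vanish at $\xi_r$. At this point every $z=x_ja^e$ has $b$-degree between $0$ and $n+s-1$. So none of $1-y_1/z$, $1-y_2/z$ and $1-abz/v_1$ vanishes. The factor $1-abz/v_2$ vanishes only if $z=a^{r-1}b^{s-1}$. By (5), this forces $r,s\ge1$, $j=s$ and $e=r-1$.

Suppose first that $r\le0$ or $s=0$. Then $D_n(\xi_r)\ne0$. By Lemma 3, for all $d\le n$ the function $F_d$ is regular at $\xi_r$. Hence $Z_d$ is regular at $Q_0$, and

$$F_d(\xi_r)=Z_d(q^rt^{-s}).\tag{6}$$

Together with the symmetry $Q\leftrightarrow Q^{-1}$, this proves the regularity assertion of the Theorem.

From now on, suppose that $r,s\ge1$. Then at most one factor of $D_n$ vanishes at $\xi_r$, namely

$$\varepsilon=1-a^rb\,x_s/v_2.$$

By Lemma 3, $\varepsilon F_n$ is regular at $\xi_r$. On our line, $\varepsilon=1-Q/Q_0$. Thus $Z_n$ has at most a simple pole at $Q_0$, and

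$$\operatorname*{Res}_{Q=Q_0}Z_n=-Q_0\cdot(\varepsilon F_n)(\xi_r).\tag{7}$$

### Step 2. The residue

Since $\varepsilon F_n$ is regular at $\xi_r$, we may compute its value along any locus through that point. We use the locus

$$\Sigma:\qquad x_i=b^{i-1}\ \ (1\le i\le s),\qquad v=(1,a^rb^s),\qquad x_{s+1},\dots,x_L,y_1,y_2\ \text{ free}.$$

**The surviving terms.** No mixed factor vanishes identically on $\Sigma$, because $x_1,\dots,x_s$ have distinct $b$-degrees and the other $x_i$ are free. By Step 1, the only denominator factor of $f_k$ that can vanish identically on $\Sigma$ is $\varepsilon$. It occurs once if $k_s\ge r$, and not at all otherwise.

Together with (4), this shows that $\varepsilon f_k$ vanishes on $\Sigma$ unless $k_1\ge\dots\ge k_s\ge r$. In particular, the residue is zero if $rs>n$. If $rs\le n$, we may restrict the sum to

$$k=\rho+l,\qquad \rho=(\underbrace{r,\dots,r}_{s},0,\dots,0),\qquad l\in\mathbb Z_{\ge0}^L,\quad |l|=n-rs.$$

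**The shifted point.** Put

$$\tilde x=(a^rx_1,\dots,a^rx_s,x_{s+1},\dots,x_L),\qquad \tilde v=(a^r,b^s).$$

Multiplying the first block of (5) by $a^r$ joins it to the third block, forming the progression $a^r,a^rb,\dots,a^rb^{n+s-1}$. So at $\xi_r$, up to reordering the $x$'s and the $y$'s,

$$(\tilde x,y,\tilde v)=\xi(a^r,b^s)=a^r\xi_{-r}.$$

Apply Step 1 and (6) to $(-r,s)$. They show that $D_n$ is nonzero at this point, and that $F_{n-rs}$ is regular there with value

$$Z_{n-rs}(q^{-r}t^{-s})=Z_{n-rs}(q^rt^s).\tag{8}$$

**Factorisation.** On $\Sigma$, the sum $K_\rho$ equals $R=[r](1+b+\dots+b^{s-1})$, and $PR=(1-a^r)(1-b^s)$. Hence

$$K_{\rho+l}(x)=R+K_l(\tilde x),\qquad U(x,y)-PR=U(\tilde x,y),\qquad V-PR=a^r+b^s.$$

Identity (1) now gives, on $\Sigma$,

$$T_{\rho+l}-1=(T_\rho-1)+T_l(\tilde x,y,\tilde v).$$

Apply $E$ to this identity. The left side gives $\varepsilon f_{\rho+l}$, because multiplying by $\varepsilon$ removes from $T_{\rho+l}$ the monomial $a^rbx_s/v_2$, which equals $1$ on $\Sigma$. The last term gives $f_l(\tilde x,y,\tilde v)$, because none of its denominator factors vanishes identically on $\Sigma$. For the mixed factors the reason is the same as before, and for the others it is that $D_n\ne0$ at the shifted point. Summing over $l$, we obtain

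$$\varepsilon F_n=E(T_\rho-1)\,F_{n-rs}(\tilde x,y,\tilde v)\qquad\text{on }\Sigma.\tag{9}$$

**The constant.** The free variables enter $T_\rho=T(R;U,V)$ only through $U\overline R$. The monomials containing them have positive $b$-degree at $\xi_r$, so none of them becomes $1$. We may therefore evaluate $E(T_\rho-1)$ at $\xi_r$ by substitution.

At $\xi_r$ we have $U=V=1+a^rb^s$. Using $\overline R=a^{1-r}b^{1-s}R$, we get

$$\begin{aligned}T_\rho&=(a^r+b^s)\overline R+abR\,(1+a^{-r}b^{-s})\\&=abR\,(1+a^{-r})(1+b^{-s})=\sum_{i=-r}^{r-1}\ \sum_{j=-s}^{s-1}q^it^{-j}.\end{aligned}$$

Thus $-Q_0\,E(T_\rho-1)=G(r,s)$ at $\xi_r$. Combining (7), (8) and (9) gives

$$\operatorname*{Res}_{Q=q^rt^{-s}}Z_n=G(r,s)\,Z_{n-rs}(q^rt^s)\qquad(r,s\ge1,\ rs\le n).\tag{10}$$

### Step 3. Partial fractions

Since $Z_n(Q)=Z_n(Q^{-1})$, the residue at $Q_0^{-1}$ is $-Q_0^{-2}$ times the residue at $Q_0$. By definition, $G(-r,-s)=-Q_0^{-2}G(r,s)$. Together with (8), this shows that (10) also holds for $r,s\le-1$ with $rs\le n$.

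So $Z_n$ has at most simple poles, all among the distinct points $q^rt^{-s}$ with $1\le rs\le n$, and its residues are given by (10). Since $Z_n$ vanishes at infinity, it is the sum of its principal parts. This is the asserted recursion. ∎
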